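\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\F}{{\mathbb F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[On a conjecture of Erd\H{o}s in polynomial rings]
{On a conjecture of Erd\H{o}s in polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A finite set of integers is called {\it admissible} if it omits a residue class modulo every prime. Let $\rho^*(x)$ be the largest size of an admissible subset of $\{1,\dots,x\}$. According to the prime tuples conjecture, this is the largest number of primes which occurs infinitely often among $x$ consecutive integers. The primes in $(\pi(x),x]$ form an admissible set, so $\rho^*(x)\geq (1+o(1))x/\log x$. Erd\H{o}s \cite{e} expected the narrowest admissible $k$-tuple to have diameter $(1+o(1))k\log k$; see also \cite[Problem 1204]{b} and \cite{g}. In terms of $\rho^*$ this reads as follows.

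\vskip 2mm

\noindent
{\bf Conjecture of Erd\H{o}s.} As $x\to\infty$, we have $\rho^*(x)\sim x/\log x$.

\vskip 1mm

\noindent
Thus no interval should hold essentially more primes than the initial one. This is an asymptotic form of the second conjecture of Hardy and Littlewood. It is known that

\vskip 1mm

\begin{itemize}
\item
{\it $\rho^*(x)\leq (2+o(1))x/\log x$} (see Montgomery and Vaughan \cite{mv});
\item
{\it $\rho^*(x)-\pi(x)\geq (\log 2-o(1))x/\log^2x$} (Hensley and Richards \cite{hr}), and Konyagin \cite{k} has announced that $\log 2$ may be replaced by $(\frac12-o(1))\log\log\log x$;
\item
{\it if there are infinitely many Siegel zeros, then the conjecture is false} (Granville \cite{g}).
\end{itemize}

\vskip 1mm

\noindent
Shiu \cite{sh} has recently studied dense admissible sets in imaginary quadratic fields by computation. None of the unconditional lower bounds above changes the main term. In this paper we disprove the analogue of the conjecture for polynomials over an arbitrary finite field, where the Riemann Hypothesis is a theorem and there are no Siegel zeros. We know of no earlier treatment of this analogue. The conjecture for the integers is not decided here.

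Let $q$ be a power of the prime $p$. A {\it prime} of $\F_q[t]$ is a monic irreducible polynomial, and admissibility is defined as before. Let $V_n$ be the set of the $q^n$ polynomials of degree less than $n$, including $0$. Its translates are called {\it intervals}. We write $\rho_q(n)$ for the largest size of an admissible subset of $V_n$. Both $V_n$ and $t^n+V_n$ contain $(1+o(1))q^n/n$ irreducible polynomials. From the primes of degree $n$ and the large sieve \cite{h} one gets
$$
(1+o(1))\frac{q^n}{n}\leq\rho_q(n)\leq(2+o(1))\frac{q^n}{n},
$$
and the conjecture becomes $\rho_q(n)\sim q^n/n$. Put
$$
c_p=\frac{1}{8p^2\log p}.
$$
We prove

\begin{theorem} \label{main}
For every $q$ we have
$$
\liminf_{n\to\infty}\frac{\rho_q(n)}{q^n/n}>1+c_p.
$$
In particular, $\rho_q(n)>1.045\,q^n/n$ if $q$ is even and $n$ is large.
\end{theorem}

So in $\F_q[t]$ the prime tuples conjecture contradicts even the asymptotic form of the second conjecture of Hardy and Littlewood. There is also an unconditional consequence for primes. Maier \cite{m} showed, for $1<A<e^\gamma$, that some intervals $(x,x+\log^Ax]$ contain at least $e^\gamma/A-o(1)$ times the average number of primes. Here $\gamma$ is Euler's constant. Thorne \cite{t} carried Maier's method over to $\F_q[t]$. For $1<A<1+c_p$, the next result gives a factor larger than $e^\gamma$.

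\begin{theorem} \label{primes}
Fix $q$ and $A>1$. Let $N$ be sufficiently large and $h=\lceil A\log N/\log q\rceil$. Then there is a monic $f$ of degree $N$ such that the number of primes in $f+V_h$ exceeds
$$
\frac{(1+c_p)e^{\gamma}}{A}\cdot\frac{q^h}{N}.
$$
\end{theorem}

We start from the sieve of Schinzel (see \cite{hr} and \cite{k}), which removes the class $0$ for all but the smallest primes. The classes for the smallest primes are chosen by averaging, as in Maier and Stewart \cite{ms}. This would give Theorem \ref{main} if the primes of degree at least $(1-\eps)n$ could be ignored. The main step, Theorem \ref{kakeya}, shows that they can: we choose one residue class for each of them so that all these classes together cover only a negligible part of $V_n$.

Such a union is an arithmetic Kakeya set. Kakeya sets were built from quadratic maps by Mockenhaupt and Tao \cite{mt} and by Saraf and Sudan \cite{ss} over finite fields, and from $d\mapsto d^2\bmod Q$ by Green and Ruzsa \cite{gr} over the integers. The last construction loses a factor equal to the length of the progressions, and our progressions are too long for that. We avoid the loss by using the $p$-th power map together with many polynomials of small degree which it fixes modulo $Q$. These polynomials are sums over cyclotomic cosets, familiar from the theory of BCH codes \cite{mws}.

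\section{Lemmas}

Throughout, $q$ is fixed, and implied constants may depend on it. The letter $P$ denotes a prime of $\F_q[t]$, and $\pi_q(d)$ is the number of primes of degree $d$. For $f\neq0$ we put $|f|=q^{\deg f}$, and $\varphi(f)$ is the number of reduced residue classes modulo $f$. The number of elements of a set $B$ is written $\#B$. For a positive integer $y$, let
$$
\Pi(y)=\prod_{\deg P\leq y}\left(1-\frac1{|P|}\right),
$$
and let ${\mathcal S}(y)$ be the set of monic polynomials with no prime factor of degree greater than $y$.

\begin{lemma}
\label{pnt} The following estimates hold.

\noindent
{\rm (i)} $\pi_q(d)\leq q^d/d$ and $\pi_q(d)=q^d/d+O(q^{d/2}/d)$ for $d\geq1;$

\noindent
{\rm (ii)} $\Pi(y)\sim e^{-\gamma}/y$ as $y\to\infty;$

\noindent
{\rm (iii)} if $1\leq\deg W\leq N$ and $b$ is coprime to $W$, then the number of primes of degree $N$ which are congruent to $b$ modulo $W$ is
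$$
\frac{q^N}{N\varphi(W)}+O(q^{N/2}),
$$
uniformly in $W$ and $b$.
\end{lemma}

\begin{proof} These results are standard. \\
(i) Rosen \cite{r2}, Chapter 2.\\
(ii) Rosen \cite{r1}.\\
(iii) This follows from Weil's theorem; see Wan \cite{w}, Section 5.
\end{proof}

\begin{lemma}
\label{smooth} Let $y$ be sufficiently large, and give each $S\in{\mathcal S}(y)$ the weight $\nu(S)=\Pi(y)/|S|$. Then
$$
\sum_{S}\nu(S)=1,\qquad \sum_{S}\nu(S)\deg S=y+O(1),\qquad
\sum_{S}\nu(S)e^{2(\deg S)/y}\leq40.
$$
\end{lemma}

\begin{proof}
By unique factorization we have, for $0<z<q$,
$$
G(z):=\sum_S\nu(S)z^{\deg S}=\prod_{d=1}^{y}\left(1+\frac{z^d-1}{q^d-z^d}\right)^{\pi_q(d)}.
$$
Hence $G(1)=1$, and Lemma \ref{pnt} (i) gives
$$
G'(1)=\sum_{d=1}^y\frac{d\,\pi_q(d)}{q^d-1}=y+O(1).
$$
If $y\geq6$, then $e^{2/y}<\sqrt2\leq\sqrt q$. Also $e^{2d/y}-1=O(d/y)$ for $d\leq y$. Therefore
$$
\log G(e^{2/y})\leq\sum_{d=1}^y\frac{e^{2d/y}-1}{d(1-q^{-d/2})}
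=\sum_{d=1}^y\frac{e^{2d/y}-1}{d}+O\left(\frac1y\right).
$$
The last sum is a Riemann sum, and as $y\to\infty$ it tends to
$$
\int_0^2\frac{e^v-1}{v}\,dv=\sum_{i=1}^\infty\frac{2^i}{i\cdot i!}=3.6838\ldots
$$
This is less than $\log40=3.6888\ldots$, and the third assertion follows.
\end{proof}

\begin{lemma}
\label{fixed} Let $\theta>1/p$. There is a number $\delta=\delta(p,\theta)>0$ with the following property. For every sufficiently large integer $M$ there exist a polynomial $Q\in\F_p[t]$ of degree $M$ and a set ${\mathcal C}\subset\F_p[t]$ with $\#{\mathcal C}\geq p^{M^\delta}$ such that
$$
\deg C<\theta M\quad\text{and}\quad C^p\equiv C\pmod Q\qquad\text{for all }C\in{\mathcal C}.
$$
\end{lemma}

\begin{proof}
Fix an integer $w\geq2$ with $p^{w-1}/(p^w-1)<\theta$. Let $\ell$ be the largest integer with $p^{w\ell}\leq\sqrt M$, and put $r=p^{w\ell}-1$. Write $M=mr+b$ with $0\leq b<r$. Since $M\geq(r+1)^2$, we have $m\geq r>b$. We take
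$$
Q=t^b(t^{mr}-1).
$$
Let $I$ be the set of the integers
$$
p^a\left(\xi_0+\xi_1p^w+\dots+\xi_{\ell-1}p^{w(\ell-1)}\right),
$$
where $0\leq a<w$ and the digits $\xi_0,\dots,\xi_{\ell-1}\in\{0,1\}$ are not all zero. These integers have distinct expansions in base $p$, so $\#I=w(2^\ell-1)$. Every $i\in I$ satisfies
\begin{equation}\label{eqn1}
1\leq i\leq\frac{p^{w-1}}{p^w-1}\,r<\min(\theta,1)\,r.
\end{equation}
If $a<w-1$, multiplication by $p$ increases $a$ by one. If $a=w-1$, multiplication by $p$ followed by reduction modulo $r$ replaces $a$ by $0$ and shifts the digits cyclically. Thus multiplication by $p$ modulo $r$ permutes $I$. As $p^{w\ell}\equiv1\pmod r$, an orbit has at most $w\ell$ elements. So there are at least $(2^\ell-1)/\ell$ orbits.

For an orbit $J$ put
$$
C_J=\sum_{i\in J}t^{mi}.
$$
By \eqref{eqn1} we have $\deg C_J<\theta mr\leq\theta M$. Further
$$
C_J^p=\sum_{i\in J}t^{mpi}\equiv C_J\pmod{t^{mr}-1}.
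$$
Both $C_J$ and $C_J^p$ are divisible by $t^m$, and so by $t^b$. Since $t^b$ and $t^{mr}-1$ are coprime, we get $C_J^p\equiv C_J\pmod Q$.

Let ${\mathcal C}$ be the $\F_p$-span of the polynomials $C_J$. The map $C\mapsto C^p-C$ is $\F_p$-linear, so all elements of ${\mathcal C}$ have the two required properties. Different $C_J$ involve disjoint sets of monomials. Hence the dimension of ${\mathcal C}$ is at least $(2^\ell-1)/\ell$. Since $\ell=\lfloor\log M/(2w\log p)\rfloor$, the lemma holds with $\delta=\log2/(3w\log p)$.
\end{proof}

\section{A criterion for the existence of large admissible sets}

Let $0<\eps\leq1/4$. We call $E\subset V_n$ an {\it $\eps$-cover} if for every polynomial $D$ with $\deg D\geq(1-\eps)n$ there is an $a_D\in V_n$ such that
$$
\{f\in V_n:\ f\equiv a_D\ ({\rm mod}\ D)\}\subset E.
$$
Suppose $E$ is an $\eps$-cover and $n$ is large. Fix a real number $u\geq1$, and put
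$$
K=\lfloor\eps n\rfloor,\qquad y=\lfloor K/u\rfloor.
$$
Then $y\leq K<n-K$, and the condition $\deg D\geq(1-\eps)n$ is the same as $\deg D\geq n-K$. Let
$$
B=\{SP:\ S\in{\mathcal S}(y),\ \deg S\leq K,\ \deg P=n-\deg S\}.
$$
The elements of $B$ are monic of degree $n$. In each product, $P$ is the only prime factor of degree greater than $y$, and $\deg P\geq n-K$. Hence the products are distinct, and
$$
\#B=\sum_{\substack{S\in{\mathcal S}(y)\\ \deg S\leq K}}\pi_q(n-\deg S).
$$

Let $W$ be the product of the primes of degree at most $y$. For a given $f$, the proportion of the classes $b$ modulo $W$ with $\gcd(f-b,W)=1$ is $\Pi(y)$. So we can fix $b$ in such a way that the set
$$
B'=\{f\in B:\ \gcd(f-b,W)=1\}
$$
has at least $\Pi(y)\#B$ elements. Now put
$$
{\mathcal H}=\{f-t^n:\ f\in B'\}\setminus E\subset V_n.
$$
Modulo a prime $P$, the set ${\mathcal H}$ omits the class of
$$
\begin{cases}
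b-t^n & \text{if } \deg P\leq y,\\
-t^n & \text{if } y<\deg P<n-K,\\
a_P & \text{if } \deg P\geq n-K.
\end{cases}
$$
Thus ${\mathcal H}$ is admissible, and
\begin{equation}\label{eqn2}
\rho_q(n)\geq\Pi(y)\#B-\#E.
\end{equation}

It remains to estimate $\Pi(y)\#B$. By Lemma \ref{pnt} (i) we have, uniformly for $0\leq d\leq K$,
$$
\pi_q(n-d)=(1+o(1))\frac{q^{n-d}}{n-d}\geq(1+o(1))\frac{q^{n-d}}{n}\left(1+\frac dn\right).
$$
With the weights of Lemma \ref{smooth}, this gives
\begin{equation}\label{eqn3}
\Pi(y)\#B\geq(1+o(1))\frac{q^n}{n}\sum_{\deg S\leq K}\nu(S)\left(1+\frac{\deg S}{n}\right).
\end{equation}
By the same lemma, the sum over all $S\in{\mathcal S}(y)$ is
\begin{equation}\label{eqn4}
\sum_{S}\nu(S)\left(1+\frac{\deg S}{n}\right)=1+\frac{y+O(1)}{n}=1+\frac\eps u+o(1).
\end{equation}
For $d>K$ we have, as $K/n\leq1/4$ and $K/y\geq u$,
$$
1+\frac dn\leq\left(1+\frac Kn\right)\left(1+\frac{d-K}{n}\right)
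\leq\frac54\,e^{2(d-K)/y}\leq\frac54\,e^{-2u}e^{2d/y}.
$$
Hence the last assertion of Lemma \ref{smooth} yields
\begin{equation}\label{eqn5}
\sum_{\deg S>K}\nu(S)\left(1+\frac{\deg S}{n}\right)\leq50e^{-2u}.
\end{equation}
Combining \eqref{eqn2}--\eqref{eqn5}, we have proved the following.

\begin{lemma}\label{criterion}
Let $0<\eps\leq1/4$. Suppose that, as $n\to\infty$, there are $\eps$-covers in $V_n$ with $o(q^n/n)$ elements. Then for every $u\geq1$,
$$
\liminf_{n\to\infty}\frac{\rho_q(n)}{q^n/n}\geq1+\frac\eps u-50e^{-2u}.
$$
\end{lemma}

\section{A result of Kakeya type}

\begin{theorem}
\label{kakeya} Let $0<\eps<1/p^2$. There is a number $\eta=\eta(p,\eps)>0$ such that, for all sufficiently large $n$, the set $V_n$ contains an $\eps$-cover with at most $q^{n-n^\eta}$ elements.
\end{theorem}

\begin{proof} Since $\eps<1/p^2$, we can fix $\theta$ with
$$
\frac1p<\theta<1-p(p-1)\eps.
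$$
Put
$$
K=\lfloor\eps n\rfloor,\qquad L=\left\lfloor\frac{n-K}{p-1}\right\rfloor,\qquad M=L+K.
$$
Then $M>n/(p-1)-1$, so $pK\leq(1-\theta)M$ for large $n$. Take $\delta$, $Q$ and ${\mathcal C}$ from Lemma \ref{fixed} for these $\theta$ and $M$. For every $C\in{\mathcal C}$ we have
\begin{equation}\label{eqn6}
pK+\deg C<M,\qquad\text{that is,}\qquad(p-1)K+\deg C<L.
\end{equation}

\vskip 1mm

\noindent
{\bf Step 1. An additive map.} Every $F\in V_{(p-1)L}$ can be written uniquely as
$$
F=\sum_{i=1}^{p-1}F_i\,t^{(i-1)L}\qquad\text{with }F_1,\dots,F_{p-1}\in V_L.
$$
We call $F_1,\dots,F_{p-1}$ the blocks of $F$. Define
$$
\Phi(F)=\sum_{i=1}^{p-2}F_{i+1}\,t^{(i-1)L}+\left(F_1^p\bmod Q\right)t^{(p-2)L},
$$
where $F_1^p\bmod Q$ is the remainder of degree less than $M$. For $p=2$ this is simply $\Phi(F)=F^2\bmod Q$. The blocks, the $p$-th power and the remainder are all additive. Hence
$$
\Phi(F+F')=\Phi(F)+\Phi(F').
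$$
Since $(p-2)L+M=(p-1)L+K\leq n$, both $\Phi(F)$ and $t^KF$ belong to $V_n$.

\vskip 1mm

\noindent
{\bf Step 2. Solutions of $\Phi(U)=gU$.} Let $g\in\F_q[t]$ be any polynomial of degree $K$. For $C\in{\mathcal C}$ put
$$
U(g,C)=\sum_{i=1}^{p-1}g^iC\,t^{(i-1)L}.
$$
By \eqref{eqn6}, the polynomials $gC,\dots,g^{p-1}C$ lie in $V_L$. So $U(g,C)\in V_{(p-1)L}$, and these polynomials are its blocks. The first block shows that distinct $C$ give distinct $U(g,C)$. Further
$$
(gC)^p=g^pC^p\equiv g^pC\pmod Q,
$$
and $\deg(g^pC)<M$ by \eqref{eqn6}. So the remainder of $(gC)^p$ modulo $Q$ is exactly $g^pC$. It follows that the identity
\begin{equation}\label{eqn7}
\Phi(U(g,C))=\sum_{i=1}^{p-1}g^{i+1}C\,t^{(i-1)L}=g\,U(g,C)
\end{equation}
holds in $\F_q[t]$.

\vskip 1mm

\noindent
{\bf Step 3. The residue classes.} If $\deg D\geq n$, we take $a_D=0$. This class meets $V_n$ only in $0$. Now let $\deg D=n-k$ with $1\leq k\leq K$. Write $D^*$ for the remainder of $D$ modulo $t^{(p-1)L}$, and put
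$$
a_D=\Phi(D^*)-t^KD^*.
$$
By Step 1 we have $a_D\in V_n$. Hence the elements of $V_n$ congruent to $a_D$ modulo $D$ are precisely the polynomials $a_D-jD$ with $j\in V_k$. Therefore the set
$$
E=\{0\}\cup\bigcup_{k=1}^K\ \bigcup_{j\in V_k}E_{k,j},\qquad
E_{k,j}=\{a_D-jD:\ \deg D=n-k\},
$$
is an $\eps$-cover.

\vskip 1mm

\noindent
{\bf Step 4. The size of $E$.} Fix $k$ with $1\leq k\leq K$ and $j\in V_k$. Then $g=t^K+j$ has degree $K$. Let $\deg D=n-k$, $C\in{\mathcal C}$ and $U=U(g,C)$. As
$$
\deg U<(p-1)L\leq n-K\leq n-k,
$$
the polynomial $D+U$ also has degree $n-k$, and $(D+U)^*=D^*+U$. By the additivity of $\Phi$ and \eqref{eqn7},
$$
\big(a_{D+U}-j(D+U)\big)-(a_D-jD)=\Phi(U)-(t^K+j)U=0.
$$
So every element of $E_{k,j}$ arises from at least $\#{\mathcal C}$ different polynomials $D$. There are fewer than $q^{n-k+1}$ polynomials of degree $n-k$, whence $\#E_{k,j}\leq q^{n-k+1}/\#{\mathcal C}$. Summing over the $q^k$ choices of $j$, and then over $k$, we obtain
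$$
\#E\leq1+Kq^{n+1}p^{-M^\delta}.
$$
Since $M>n/(p-1)-1$, the theorem follows with $\eta=\delta/2$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}] By Theorem \ref{kakeya}, the hypothesis of Lemma \ref{criterion} holds whenever $0<\eps<1/p^2$. We apply that lemma with $u=7\log p$ and let $\eps$ tend to $1/p^2$. This gives
$$
\liminf_{n\to\infty}\frac{\rho_q(n)}{q^n/n}\geq1+\frac1{7p^2\log p}-\frac{50}{p^{14}}.
$$
The right hand side exceeds $1+c_p$ if $p^{12}>2800\log p$, which is true for all $p\geq2$. Finally, $c_2=1/(32\log2)>0.045$.
\end{proof}

\noindent {\bf Remark.} The characteristic plays no part in Section 3. It enters through Lemma \ref{fixed} and through the additivity of $\Phi$, and we have no substitute for either over the integers. In particular, we do not know whether, for some fixed $\eps>0$, one can choose a residue class modulo each prime in $(x^{1-\eps},x]$ so that these classes together cover only $o(x)$ integers in $[1,x]$.

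\begin{proof}[Proof of Theorem \ref{primes}] Let $N\to\infty$. Put $z=\lfloor\log N/\log q\rfloor-3$, and let $W$ be the product of the primes of degree at most $z$. By Lemma \ref{pnt} (i),
$$
\deg W\leq\sum_{d=1}^zq^d<2q^z\leq\frac N4.
$$
Let ${\mathcal H}\subset V_h$ be an admissible set with $\rho_q(h)$ elements. By the Chinese remainder theorem there is a polynomial $b$ such that $b+H$ is coprime to $W$ for all $H\in{\mathcal H}$. Let ${\mathcal F}$ be the set of monic polynomials of degree $N$ which are congruent to $b$ modulo $W$. Then $\#{\mathcal F}=q^N/|W|$.

Let $H\in{\mathcal H}$. Since $h<N$, the set ${\mathcal F}+H$ consists of all monic polynomials of degree $N$ congruent to $b+H$ modulo $W$. As $\varphi(W)\leq q^{N/4}$, Lemma \ref{pnt} (iii) shows that it contains
$$
(1+o(1))\frac{q^N}{N\varphi(W)}
$$
primes, uniformly in $H$. We sum over $H$ and divide by $\#{\mathcal F}$. It follows that for some $f\in{\mathcal F}$ the number of primes in $f+{\mathcal H}\subset f+V_h$ is at least
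$$
(1+o(1))\frac{\rho_q(h)}{N}\cdot\frac{|W|}{\varphi(W)}.
$$
By Lemma \ref{pnt} (ii),
$$
\frac{|W|}{\varphi(W)}=\frac1{\Pi(z)}\sim e^\gamma z\sim\frac{e^\gamma h}{A}.
$$
Thus the number of primes in $f+V_h$ is at least
$$
(1+o(1))\frac{\rho_q(h)}{q^h/h}\cdot\frac{e^\gamma}{A}\cdot\frac{q^h}{N}.
$$
Since $h\to\infty$ and the inequality in Theorem \ref{main} is strict, the assertion follows.
\end{proof}

\end{document}
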